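\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dF}{d_{\mathcal F}}
\newcommand{\dP}{d^{+}_{\mathcal F}}
\newcommand{\Fto}{\stackrel{\mathcal F}{\longrightarrow}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\mass}{{\mathbf M}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\fillvol}{\operatorname{FillVol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\rRm}{r_{\mathrm{Rm}}}
\newcommand{\cur}[1]{[\![#1]\!]}

\begin{document}

\title{Intrinsic Flat Compactness for Ricci Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

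\begin{abstract}
Here we prove a compactness theorem for Ricci flows on closed oriented manifolds whose only hypothesis is an upper bound on volume. A subsequence converges in the intrinsic flat sense at every time, and after the initial time the limits are smooth almost everywhere. We also prove that in every dimension such a flow has a unique, volume preserving intrinsic flat limit at its first singular time. In both results distances are cut off at an arbitrary level. The key step is to show that the spacetime of a Ricci flow, with the metric $g_t+(R+\frac{m}{2t})\,dt^2$, is an isometric filling of the initial manifold.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The intrinsic flat distance of Sormani and Wenger \cite{SW} was designed for manifolds that develop long thin regions, and Ricci flow is a natural source of such manifolds. Portegies and Sormani name Ricci flow through singularities as one motivation for their study of filling volumes under intrinsic flat convergence \cite{PS}. The result they refer to is Lakzian's proof of continuity through a rotationally symmetric neckpinch \cite{La}. General theorems identifying an intrinsic flat limit assume a lower bound on Ricci curvature \cite{MP}, a weak form of such a bound \cite{MoP}, or a condition at every point and scale like the tetrahedral property \cite{PS}. A Ricci flow approaching a singularity need not satisfy any of these uniformly.

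In this paper we show that for Ricci flows a volume bound is enough. We prove a Harnack inequality for Lipschitz solutions of the heat equation [Proposition~\ref{harnack}]. It implies that the spacetime of the flow is an isometric filling of its initial slice in the sense of Gromov \cite{G1}, and the volume of this filling is controlled by the volumes of the slices [Theorem~\ref{filling}].

The final slice of the filling need not be isometrically embedded. So we introduce a {\em one sided intrinsic flat distance} [Definition~\ref{one-sided}], for which every Ricci flow is H\"older continuous. We then show that one sided continuity bounds the number of times the flow can move a definite amount in the true intrinsic flat distance [Theorem~\ref{oscillation}].

To avoid any hypothesis on diameter, we fix an arbitrary $L>0$ throughout, and regard the time slices of a Ricci flow as the integral current spaces
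\begin{equation}\label{slice}
M_t=\big(M,\ \min\{d_{g_t},L\},\ \cur{M}\big).
\end{equation}
When the diameters are at most $L$, these are the usual spaces. Our main result is the following Ricci Flow Compactness Theorem:

\begin{thm}\label{compactness}
Let $m\ge 2$, $V_0>0$, and let $I$ be a bounded interval. Suppose $(M^i,g^i_t)$, $t\in I$, are Ricci flows on closed oriented $m$ dimensional manifolds with
\[
\vol(M^i,g^i_t)\le V_0\qquad\forall t\in I.
\]
Then there are integral current spaces $X_t$, possibly $\mathbf 0$, and a single subsequence such that $M^i_t\Fto X_t$ for every $t\in I$. Furthermore:
\begin{enumerate}
\item[(i)] The curve $t\mapsto X_t$ has one sided limits at every point of $\bar I$, and is continuous outside a countable set.
\item[(ii)] For $s<t$ we have $\dF(X_t,\mathbf 0)\ge \dF(X_s,\mathbf 0)-V_0\sqrt{2(m+1)(t-s)}$.
\item[(iii)] For every $t>\inf I$, there is an open subset of full mass on which $X_t$ has multiplicity one and is locally isometric to a time slice of a smooth Ricci flow.
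\end{enumerate}
The convergence, (i) and (ii) also hold for the three dimensional singular Ricci flows of Kleiner-Lott.
\end{thm}

If $I=[0,T]$, the volume hypothesis follows from an upper bound on the initial volume and a lower bound on the initial scalar curvature. In dimension three the last sentence of the theorem therefore applies to every sequence of closed oriented manifolds with these two bounds. One cannot expect continuity at all times in (i). Topping has constructed flows on the two torus whose limit does not attain the limit of the initial distances \cite{To}.

For a single flow we can identify the limit at the singular time:

\begin{thm}\label{singular-time}
Let $g_t$, $t\in[0,T)$, $T<\infty$, be a Ricci flow on a closed oriented manifold $M^m$. Then there is an integral current space $M_T$ without boundary such that
\[
M_t\Fto M_T\quad\textrm{and}\quad \vol(M,g_t)\to\mass(M_T)\qquad\textrm{as } t\to T.
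\]
More precisely, let $\Omega$ be the set of points having a neighborhood on which the curvature stays bounded. Then $d_T=\lim_{t\to T}\min\{d_{g_t},L\}$ exists on $\Omega\times\Omega$, and $M_T$ is the space defined by the current $\cur{\Omega}$ on the completion of $(\Omega,d_T)$.
\end{thm}

The filling itself gives explicit inequalities. For example, a closed oriented three manifold with $R\ge 6$ has $\fillvol(M)\le 0.834\,\vol(M)$, while the hemisphere fills the round sphere with the ratio $2/3$ [Corollary~\ref{fillvol}]. It also provides a distance for which three dimensional Ricci flow is intrinsic flat continuous through all of its singularities [Corollary~\ref{through}].

Theorem~\ref{compactness} may be compared with Hamilton's compactness theorem \cite{Ha2}, which requires bounds on curvature and injectivity radius, and with that of Bamler \cite{B2}. Bamler's convergence is pointed by a conjugate heat kernel and holds at almost every time. His regularity theory \cite{B3}, and its development by Fang-Li \cite{FL}, require a lower bound on entropy. They describe the singular time using distances between conjugate heat kernels. Convergence of the Riemannian distances at the singular time was proven by Bamler-Zhang \cite{BZ} when the scalar curvature is bounded. We rely on Bamler's theory for part (iii) of Theorem~\ref{compactness}, and for the volume statement and the description of $M_T$ in Theorem~\ref{singular-time}. The existence of all the limits is proven without it.

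We do not prove that the diameter stays bounded at a singular time, and we do not obtain Gromov-Hausdorff convergence. The constant in Theorem~\ref{oscillation} comes from a compactness argument and is not explicit.

\vspace{.3cm}
\noindent{\bf Recommended Reading:}
Section 2 of \cite{PS} covers the theory of currents needed here. For heat kernels and entropy along Ricci flow see \cite{B1}. Readers interested only in smooth flows may skip Section 2.3 and the Appendix.

\section{Background}

In this section we fix notation and state the results we will quote.

\subsection{Review of the Intrinsic Flat Distance}

We use the currents of Ambrosio-Kirchheim \cite{AK}. A current $T(f,\pi_1,\dots,\pi_m)$ is continuous under pointwise convergence of its arguments on its support, provided that the Lipschitz constants and $\sup|f|$ stay bounded. If $\psi$ is $1$-Lipschitz then $\|\psi_\#T\|\le\psi_\#\|T\|$. The mass of an open set is lower semicontinuous under weak convergence.

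An integral current space $X=(X,d,T_X)$ carries an integral current $T_X$ on its completion $\bar X$, which is separable and is the support of $\|T_X\|$. In a complete metric space $Z$ the flat distance is
\[
d_F^Z(S,T)=\inf\{\mass(A)+\mass(B):\ S-T=A+\partial B\},
\]
with $A$ and $B$ integral. The intrinsic flat distance $\dF(X,Y)$ is the infimum of $d_F^Z(\varphi_\#T_X,\psi_\#T_Y)$ over all $Z$ and all distance preserving maps $\varphi:\bar X\to Z$ and $\psi:\bar Y\to Z$. It satisfies the triangle inequality, and Lipschitz convergence of compact oriented manifolds with boundary implies intrinsic flat convergence \cite{SW}. If $X$ has no boundary, $\fillvol(X)$ is the infimum of the masses of integral current spaces with boundary $X$ \cite[Section 2.7]{PS}.

If $X^i\Fto X$, then all the spaces embed isometrically into one complete space $Z$ in which the currents converge in the flat and weak senses \cite{SW}. Mass and diameter are lower semicontinuous. If $x_i\to p$ in $Z$, then along a subsequence, for almost every $r$, the restrictions of the currents to $B(x_i,r)$ converge in the flat sense to the restriction of $T_X$ to $B(p,r)$ \cite[Sections 4.1 and 4.3]{PS}.

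Let $\cK=\cK(m,V_0,L)$ be the class of $m$ dimensional integral current spaces without boundary, of mass at most $V_0$ and diameter at most $L$, including $\mathbf 0$.

\begin{thm}[Wenger \cite{W2, W1}]\label{wenger}
\textup{(a)} Every sequence in $\cK$ has a subsequence converging in the intrinsic flat sense to an element of $\cK$.

\textup{(b)} In a Banach space, integral cycles of bounded mass which converge weakly to an integral current also converge in the flat distance.
\end{thm}

We will often use two facts about $\ell^\infty$. Every separable metric space embeds isometrically in it, and $1$-Lipschitz maps into it extend to any larger domain as $1$-Lipschitz maps.

\subsection{Review of Ricci Flow}

Let $\partial_tg=-2\Ric$, let $R$ be the scalar curvature, and let $\Box=\partial_t-\Delta$. The volume form satisfies $\partial_t\,dV=-R\,dV$. If $\Box u=0$ then
\begin{equation}\label{evolution}
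\Box|\nabla u|^2=-2|\nabla^2u|^2,\qquad \Box\Delta u=2\langle\Ric,\nabla^2u\rangle,\qquad \Box R=2|\Ric|^2.
\end{equation}

Let $K(x,t;y,s)$ be the heat kernel and let $\nu_{x,t;s}=K(x,t;\cdot,s)\,dV_s$. The Wasserstein distance $d^s_{W_1}(\nu_{x,t;s},\nu_{y,t;s})$, measured using $g_s$, is at most $d_{g_t}(x,y)$. The Nash entropy is
\[
\cN_{x,t}(\tau)=-\int\log K(x,t;\cdot,t-\tau)\,d\nu_{x,t;t-\tau}-\frac m2\log(4\pi\tau)-\frac m2.
\]
For a fixed closed flow on $[0,T)$ with $T<\infty$, it is bounded below by Perelman's monotonicity formula \cite{Pe, B1}. For a flow defined on $I$, the curvature radius $\rRm(x,t)$ is the supremum of all $r$ such that $|\Rm|\le r^{-2}$ on $B_{g_t}(x,r)\times([t-r^2,t+r^2]\cap I)$.

\begin{thm}[Bamler \cite{B1, B3}]\label{bamler}
Consider a Ricci flow on a closed $m$ dimensional manifold, defined on an interval containing $[t-2r^2,t]$.

\textup{(a)} $\vol_{g_t}B_{g_t}(x,r)\le C(m)\exp(\cN_{x,t}(r^2))\,r^m$.

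\textup{(b)} Given $Y,A,\epsilon>0$ there is $\delta=\delta(m,Y,A,\epsilon)>0$ such that, if $\cN_{x,t}(r^2)\ge-Y$, then
\[
\vol_{g_t}\big\{y:\ d^{t-r^2}_{W_1}(\nu_{x,t;t-r^2},\nu_{y,t;t-r^2})<Ar,\ \ \rRm(y,t)\le\delta r\big\}\le\epsilon r^m.
\]
\end{thm}

Part (b) is a weak form of Bamler's quantitative stratification. By \cite{B3} the set in question is covered by $C\delta^{-(m-2)-1/2}$ of his $P^*$ neighborhoods of radius $\delta r$, and by \cite{B1} each of these meets the time slice in volume at most $C(\delta r)^m$. See also \cite{FL}.

\subsection{Review of Singular Ricci Flows}

Kleiner and Lott \cite{KL} proved that every closed oriented Riemannian three manifold is the initial slice of a singular Ricci flow $\cM$. This is a smooth spacetime, locally an ordinary Ricci flow, whose slices $\cM_t$ may be incomplete, disconnected or empty. We use the following properties, valid on $\cM_{[0,b]}$ for each $b<\infty$ (see \cite{KL, BK}).

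\begin{enumerate}
\item[(S1)] $R$ is proper and bounded below. Fix $k\ge1$ with $R+k\ge1$, and let $\rho=(R+k)^{-1/2}$.
\item[(S2)] There is $C$ such that the backward parabolic neighborhood of radius $\rho(x)/C$ about any point $x$, stopped at time $0$, is a relatively compact product on which $|\nabla^j\Rm|\le C\rho(x)^{-2-j}$ for $j\le2$.
\item[(S3)] $R$ is integrable, $V(t)=\vol(\cM_t)$ is finite, and $V(t)-V(s)=-\int_s^t\int R\,dV\,dt'$.
\end{enumerate}

Property (S2) follows from the canonical neighborhood assumption where $R$ is large and from (S1) elsewhere. The constant $C$ depends on the flow, but it will not enter any of our estimates. We define $M_t$ as in (\ref{slice}), so different components are at distance $L$. The Appendix shows that $M_t$ determines an integral current space without boundary.

\section{Ricci Flows as Fillings}

In this section the flow is defined on $[s,b]$, and we write
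\[
\tau=t-s,\qquad N^2=R+\frac{m}{2\tau},\qquad V(t)=\vol(M,g_t).
\]
Since $\Box R\ge\frac2mR^2$, the maximum principle gives $R\ge-\frac{m}{2(\tau+c)}$ for some $c>0$. Thus $N>0$.

\subsection{A Harnack Inequality}

Scalar curvature was used to bound $\Delta u$ by Bamler-Zhang \cite{BZ}. Our inequality comes from noticing that the right hand sides in (\ref{evolution}) are, up to sign, the entries of a Gram matrix.

\begin{prop}\label{harnack}
Let $g_t$ be a Ricci flow on a closed manifold. If $u$ is a smooth solution of $\Box u=0$ with $|\nabla u|\le1$ at time $s$, then for $t>s$,
\begin{equation}\label{eq-harnack}
|\nabla u|^2+\frac{(\partial_tu)^2}{N^2}\le1.
\end{equation}
\end{prop}

\begin{proof}
For a constant $\lambda\in\R$ let
\begin{equation}\label{Q}
Q_\lambda=1-|\nabla u|^2+2\lambda\tau\Delta u+\lambda^2\Big(\tau^2R+\frac{m\tau}{2}\Big).
\end{equation}
By (\ref{evolution}),
\begin{align*}
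\Box Q_\lambda&=2|\nabla^2u|^2+2\lambda\Delta u+4\lambda\tau\langle\Ric,\nabla^2u\rangle+\lambda^2\Big(2\tau R+2\tau^2|\Ric|^2+\frac m2\Big)\\
&=2\Big|\nabla^2u+\lambda\Big(\tau\Ric+\frac g2\Big)\Big|^2\ \ge\ 0.
\end{align*}
At time $s$ we have $Q_\lambda\ge0$, so $Q_\lambda\ge0$ everywhere, for every $\lambda$. At a given point take $\lambda=-\Delta u/(\tau N^2)$, and use $\Delta u=\partial_tu$.
\end{proof}

\subsection{The Filling Theorem}

\begin{defn}\label{def-filling}
The Ricci filling of a flow on $[s,b]$ is $W=M\times[s,b]$, or $W=\cM_{[s,b]}$ for a singular flow, with the Riemannian metric
\[
G=g_t+\Big(R+\frac{m}{2(t-s)}\Big)\,dt^2.
\]
\end{defn}

In the coordinate $\theta=\sqrt\tau$ we have $G=g_t+(2m+4\theta^2R)\,d\theta^2$, so $G$ is smooth up to the boundary. Similar metrics, with a large parameter in the coefficient of $dt^2$, were introduced by Perelman \cite[Section 6]{Pe}. In fact $G/\tau$ is the canonical expanding soliton of Cabezas-Rivas and Topping \cite{CT} with the large parameter replaced by zero.

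\begin{thm}\label{filling}
Let $W$ be the Ricci filling of a flow on a closed oriented manifold, or of a three dimensional singular Ricci flow. Then
\begin{equation}\label{isometric}
d_G\big((x,s),(y,s)\big)=d_{g_s}(x,y)\qquad\forall x,y,
\end{equation}
and
\begin{equation}\label{volume}
\vol(W,G)\le\sqrt{\frac{m+1}{2}}\int_s^b\frac{V(t)}{\sqrt{t-s}}\,dt\le\sqrt{2(m+1)(b-s)}\ \sup_{[s,b]}V.
\end{equation}
In the completion of $(W,\min\{d_G,L\})$, the boundary of $\cur{W}$ is the final slice minus the initial slice.
\end{thm}

\begin{proof}
We treat closed manifolds here and singular flows in the Appendix. The last statement is Stokes' Theorem.

The inequality $\le$ in (\ref{isometric}) is clear. For the reverse, take a smooth $u_s$ on $M$ with $|\nabla u_s|_{g_s}\le1$ and extend it to $W$ by the heat equation. Inequality (\ref{eq-harnack}) says exactly that $|du|_G\le1$. Hence
\[
|u_s(x)-u_s(y)|\le d_G\big((x,s),(y,s)\big).
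\]
The supremum of the left side over all such $u_s$ is $d_{g_s}(x,y)$.

Now let $J=\int_s^b\tau^{-1/2}V\,dt$. Since $\int R\,dV=-V'$, integration by parts gives
\[
\int_s^b\!\!\int\tau^{1/2}N^2\,dV\,dt=-\sqrt{b-s}\,V(b)+\frac12J+\frac m2J\le\frac{m+1}2J.
\]
By the Cauchy-Schwarz inequality,
\[
\vol(W,G)=\int_s^b\!\!\int N\,dV\,dt\le J^{1/2}\Big(\frac{m+1}2J\Big)^{1/2}.\qedhere
\]
\end{proof}

Travelling forward in time, across a later slice, and back again gives a distortion estimate which involves no noncollapsing constant:

\begin{cor}\label{distortion}
On a closed manifold, for $s<t$,
\[
d_{g_s}(x,y)\le d_{g_t}(x,y)+\int_s^t\big(N(x,t')+N(y,t')\big)\,dt'.
\]
\end{cor}

\begin{example}
For the flow from the unit sphere $(S^m,g_0)$, the substitution $2(m-1)\tau=\sin^2z$ gives
\[
G=\cos^2z\ g_0+\frac{m}{m-1}\,dz^2.
\]
So the Ricci filling is a slightly stretched hemisphere. If $N^2$ were multiplied by a constant less than $\frac{m-1}m$, a path passing near the pole would violate (\ref{isometric}).
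\end{example}

\subsection{Filling Volumes in Dimensions Two and Three}

\begin{cor}\label{fillvol}
\textup{(a)} Every Riemannian two sphere of area $A$ has
\[
\fillvol(M)\le\sqrt2\,\pi^2\,(A/4\pi)^{3/2}.
\]
\textup{(b)} Every closed connected oriented three manifold with $R\ge6$ has
\[
\fillvol(M)\le\frac{3\sqrt2\,\pi}{16}\,\vol(M).
\]
\end{cor}

For a round sphere filled by a hemisphere the corresponding constants are $\pi^2$ and $2/3$.

\begin{proof}
Take $L$ larger than the diameter of $M$. In (a) the flow exists up to $T=A/8\pi$, and $V(t)=A-8\pi t$ \cite{Ha1}. As $V(t)\to0$, the filling over $[0,T)$ has only the initial slice as its boundary, and this is isometrically embedded. By Gauss-Bonnet $\int N^2\,dV=8\pi+V/t=A/t$. So the volume of the filling is at most
\[
\int_0^T\sqrt{A(A-8\pi t)/t}\,dt=\frac\pi2A\sqrt T.
\]
In (b) we use the singular Ricci flow. By (S1) the maximum principle applies to $R$ and gives $R\ge6/(1-4t)$. So the slice at time $1/4$ is empty, and $V(t)\le V(0)(1-4t)^{3/2}$ by (S3). Apply (\ref{volume}), using $\int_0^{1/4}t^{-1/2}(1-4t)^{3/2}\,dt=3\pi/16$.
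\end{proof}

When a neck pinches, the intrinsic distance between the two sides jumps. Measuring distance through the spacetime removes the jump:

\begin{cor}\label{through}
Let $W$ be the Ricci filling of a singular Ricci flow on $[0,b]$, and let $Y_t$ be $\cM_t$ with the restriction of $\min\{d_G,L\}$. Then $Y_0=M_0$, lengths and volumes in $Y_t$ are those of $g_t$, and $t\mapsto Y_t$ is an absolutely continuous curve for $\dF$, of length at most $\sqrt{8b}\,\sup V$.
\end{cor}

\begin{proof}
The slices are submanifolds of $(W,G)$ with induced metric $g_t$. By Theorem~\ref{filling}, $Y_0=M_0$ and $\dF(Y_s,Y_t)\le\vol(\cM_{[s,t]},G)$. Now use (\ref{volume}).
\end{proof}

\section{One Sided Continuity and Convergence}

In this section we convert Theorem~\ref{filling} into statements about $\dF$, and then study the points of the limit spaces.

\subsection{The One Sided Distance}

\begin{defn}\label{one-sided}
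For $m$ dimensional integral current spaces $X$ and $Y$ let
\[
\dP(X,Y)=\inf d_F^Z(\varphi_\#T_X,\psi_\#T_Y),
\]
where $Z$ is complete, $\varphi:\bar X\to Z$ is distance preserving, and $\psi:\bar Y\to Z$ is only required to be $1$-Lipschitz.
\end{defn}

Clearly $\dP\le\dF$ and $\dP(X,\mathbf 0)=\dF(X,\mathbf 0)$. Taking $Z$ to be the completion of $(W,\min\{d_G,L\})$, we see from Theorem~\ref{filling} that every flow with volume at most $V_0$ satisfies
\begin{equation}\label{holder}
\dP(M_s,M_t)\le C_0\sqrt{t-s}\quad\textrm{for } s\le t,\qquad C_0=V_0\sqrt{2(m+1)}.
\end{equation}

The essential property of $\dP$ is the following:

\begin{prop}\label{antisymmetry}
If $X$ and $Y$ are bounded and $\dP(X,Y)=\dP(Y,X)=0$, then there is a current preserving isometry between them.
\end{prop}

We first prove two lemmas.

\begin{lem}\label{triangle}
For any fixed distance preserving map $\iota_X:\bar X\to\ell^\infty$, one may take $Z=\ell^\infty$ and $\varphi=\iota_X$ in Definition~\ref{one-sided}. Moreover
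\[
\dP(X,Y')\le\dP(X,Y)+\dP(Y,Y').
\]
\end{lem}

\begin{proof}
Given $Z$, $\varphi$ and $\psi$, extend $\iota_X\circ\varphi^{-1}$ to a $1$-Lipschitz map $Z\to\ell^\infty$. Pushing forward by this map does not increase the flat distance, which proves the first claim.

Let $\psi:\bar Y\to\ell^\infty$ and $\psi':\bar Y'\to\ell^\infty$ be $1$-Lipschitz. Choose a $1$-Lipschitz $\Psi:\ell^\infty\to\ell^\infty$ with $\Psi\circ\iota_Y=\psi$. Then
\[
d_F\big(\iota_{X\#}T_X,(\Psi\circ\psi')_\#T_{Y'}\big)\le d_F(\iota_{X\#}T_X,\psi_\#T_Y)+d_F(\iota_{Y\#}T_Y,\psi'_\#T_{Y'}),
\]
and we take the infimum over $\psi$ and $\psi'$.
\end{proof}

In particular $\dP$ is continuous in both variables with respect to $\dF$.

\begin{lem}\label{map}
Suppose $\bar X\subset\ell^\infty$ is bounded and $\dP(X,Y)=0$. Then there is a $1$-Lipschitz map $\psi:\bar Y\to\ell^\infty$ with $\psi_\#T_Y=T_X$.
\end{lem}

\begin{proof}
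There are $1$-Lipschitz maps $\psi_j$ with $\psi_{j\#}T_Y\to T_X$ in the flat sense, and hence weakly. After truncating the coordinates, we may assume that they take values in a fixed ball containing $\bar X$. Since $\bar Y$ is separable, along a subsequence each coordinate of $\psi_j$ converges pointwise. The limits are the coordinates of a bounded $1$-Lipschitz map $\psi$.

Let $S=\psi_\#T_Y-T_X$, and let $P_k$ be the projection onto the first $k$ coordinates. Since $P_k\circ\psi_j\to P_k\circ\psi$ pointwise, we have $P_{k\#}S=0$ for all $k$.

The support of $S$ is bounded and has a dense sequence $(z_a)$. For a Lipschitz function $f$ let
\[
f_{l,k}(z)=\min_{a\le l}\big(f(z_a)+\Lip(f)\,\|P_k(z-z_a)\|_\infty\big).
\]
These functions factor through $P_k$, have Lipschitz constant at most $\Lip(f)$, and satisfy $\lim_l\lim_kf_{l,k}=f$ on the support of $S$. Approximating every argument of $S$ in this way gives $S=0$.
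\end{proof}

We may now prove Proposition~\ref{antisymmetry}. The last step is the familiar argument that Gromov's Lipschitz order on metric measure spaces is antisymmetric \cite{G2}.

\begin{proof}
Embed $\bar X$ and $\bar Y$ in $\ell^\infty$, and let $\mu=\|T_X\|$ and $\nu=\|T_Y\|$. Lemma~\ref{map} gives $1$-Lipschitz maps with $\psi_\#T_Y=T_X$ and $\chi_\#T_X=T_Y$. Then $\mu\le\psi_\#\nu$ and $\nu\le\chi_\#\mu$. Comparing total masses shows that both are equalities. Therefore
\[
\iint d\ d\mu\,d\mu=\iint d(\psi(y),\psi(y'))\,d\nu\,d\nu\le\iint d\ d\nu\,d\nu,
\]
and $\chi$ gives the opposite inequality. So $\psi$ preserves the distance between almost all pairs of points, and by continuity between all pairs in $\bar Y$. Its image is closed, and hence equals the support $\bar X$ of $\mu$.
\end{proof}

Thus, up to current preserving isometry, $(\cK,\dF)$ is a metric space. It is compact by Theorem~\ref{wenger}.

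\subsection{Counting Oscillations}

\begin{thm}\label{oscillation}
Given $m,V_0,L,T$ and $\epsilon>0$ there is $n_0$ with the following property. Let $D$ be a subset of an interval of length $T$, and let $X_t\in\cK$, $t\in D$, satisfy
\begin{equation}\label{holder-X}
\dP(X_s,X_t)\le C_0\sqrt{t-s}\qquad\textrm{for } s\le t.
\end{equation}
If $s_1<t_1\le s_2<t_2\le\dots\le s_n<t_n$ lie in $D$ and $\dF(X_{s_j},X_{t_j})\ge\epsilon$ for all $j$, then $n\le n_0$.

In particular this holds for the time slices of any Ricci flow, smooth or singular, with volume at most $V_0$.
\end{thm}

\begin{proof}
The function $\max\{\dP(X,Y),\dP(Y,X)\}$ is continuous on the compact set $\{\dF\ge\epsilon\}\subset\cK\times\cK$, and is positive there by Proposition~\ref{antisymmetry}. So it exceeds $2\delta$ there for some $\delta>0$.

Cover $\cK$ by $n_1$ sets of diameter at most $\delta$. Cover the time interval by $n_2$ intervals of length at most $(\delta/C_0)^2$. Let $n_0=n_1n_2$.

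If $n>n_0$, there are $i<j$ such that $s_i,s_j$ lie in the same interval and $X_{s_i},X_{s_j}$ lie in the same set. Since $s_i<t_i\le s_j$, we have $\dP(X_{s_i},X_{t_i})\le\delta$ and
\[
\dP(X_{t_i},X_{s_i})\le\dP(X_{t_i},X_{s_j})+\dF(X_{s_j},X_{s_i})\le2\delta.
\]
This contradicts $\dF(X_{s_i},X_{t_i})\ge\epsilon$.
\end{proof}

\begin{cor}\label{limits}
A family satisfying (\ref{holder-X}) has a limit $X_{t-}$ as $t'\uparrow t$ in $D$, and a limit $X_{t+}$ as $t'\downarrow t$ in $D$, whenever $D$ accumulates at $t$ from that side. The two limits differ for at most countably many $t$.
\end{cor}

\begin{proof}
If the Cauchy criterion failed on one side of $t$, there would be infinitely many pairs $(s_j,t_j)$ as in Theorem~\ref{oscillation} for some $\epsilon$. So the limits exist, since $\cK$ is complete. Finitely many points with $\dF(X_{t-},X_{t+})>\epsilon$ can be enclosed in disjoint intervals $(s_j,t_j)$ of the same kind, so there are at most $n_0$ of them.
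\end{proof}

This already gives the existence of the limit in Theorem~\ref{singular-time}. It also shows that a closed oriented Ricci flow on $(0,T]$ with bounded volume has a unique initial integral current space.

\subsection{Regular Points of the Limit}

\begin{prop}\label{regular}
Let $(M^i,g^i_t)$, $t\in I$, be Ricci flows on closed oriented manifolds. Suppose $t>\inf I$ and $M^i_t\Fto X$, and realize the convergence in a common space $Z$. Call $p\in\bar X$ good if, along a subsequence, there are $x_i\in M^i$ with $x_i\to p$ and $\inf_i\rRm(x_i,t)>0$.

\textup{(a)} Every compact set $E\subset\bar X$ with $\|T_X\|(E)>0$ contains a good point.

\textup{(b)} If $p$ is good, the injectivity radii at the points $x_i$ are bounded below. Near $p$ the space $X$ has multiplicity one and is isometric to an open subset of a time slice of a smooth Ricci flow.
\end{prop}

\begin{proof}
(a) Fix $r<L$ with $[t-2r^2,t]\subset I$. After shrinking $E$, we may assume $E\subset B_Z(q,r/2)$ for some $q\in\bar X$. By lower semicontinuity of mass there are $q_i\in M^i$ with $q_i\to q$, and
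\[
\liminf_{i\to\infty}\vol B(q_i,r)\ge\|T_X\|(E)>0.
\]
Theorem~\ref{bamler}(a) now gives $\cN_{q_i,t}(r^2)\ge-Y$ for large $i$, with $Y$ independent of $i$. Apply Theorem~\ref{bamler}(b) with $A=1$ and $\epsilon r^m<\|T_X\|(E)$ to obtain $\delta$.

Suppose $E$ contains no good point. Since $E$ is compact, it then has an open neighborhood $U\subset B_Z(q,r/2)$ such that $\rRm\le\delta r$ on $M^i\cap U$ for all large $i$. As $M^i\cap U\subset B(q_i,r)$ for large $i$, we get
\[
\|T_X\|(E)\le\liminf_{i\to\infty}\vol(M^i\cap U)\le\epsilon r^m,
\]
a contradiction.

(b) Choose a small $\sigma\in(0,L)$ with $\rRm(x_i,t)>\sigma$ and $t-\sigma^2\in I$. Because $p$ lies in the support of $\|T_X\|$, the volumes of $B(x_i,\sigma/4)$ are bounded below. Together with the curvature bound, this bounds the injectivity radii below. By the local form of Hamilton's compactness theorem \cite{Ha2}, a subsequence of the flows converges smoothly near $(x_i,t)$ to a Ricci flow with base point $x_\infty$.

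For small $r'$, the convex balls $\bar B(x_i,r')$ converge in the Lipschitz sense, and so in the intrinsic flat sense, to $\bar B(x_\infty,r')$. For almost every $r'$, a subsequence of them also converges to the space defined by the restriction $S$ of $T_X$ to $B_Z(p,r')$. By Proposition~\ref{antisymmetry} there is a current preserving isometry between the two limits. The open set $\bar X\cap B_Z(p,r')$ lies in the support of $S$. It misses the support of $\partial S$, since $\partial T_X=0$. So it is carried to an open subset of $B(x_\infty,r')$.
\end{proof}

\section{Compactness Theorems}

Here we prove the two theorems stated in the introduction.

\subsection{Ricci Flow Compactness Theorem}

\begin{proof}[Proof of Theorem~\ref{compactness}]
All the spaces $M^i_t$ lie in $\cK$. Let $D\subset I$ be countable and dense, and let it contain any endpoints which belong to $I$. By a diagonal argument we may assume $M^i_t\Fto X_t$ for $t\in D$. By (\ref{holder}) and the continuity of $\dP$, these limits satisfy (\ref{holder-X}). So Corollary~\ref{limits} provides $X_{t\pm}$.

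Suppose $t\in I\setminus D$ and $X_{t-}=X_{t+}$. Let $Y$ be any subsequential limit of $M^i_t$. For $s<t<s'$ with $s,s'\in D$, (\ref{holder}) gives
\[
\dP(X_s,Y)\le C_0\sqrt{t-s},\qquad\dP(Y,X_{s'})\le C_0\sqrt{s'-t}.
\]
Hence $\dP(X_{t-},Y)=\dP(Y,X_{t+})=0$, and $Y=X_{t-}$ by Proposition~\ref{antisymmetry}. Since $\cK$ is compact, the whole sequence $M^i_t$ converges. Only countably many times remain, and a second diagonal argument takes care of them.

The family $X_t$ now satisfies (\ref{holder-X}) on all of $I$, so (i) follows from Corollary~\ref{limits}. At an interior point with $X_{t-}=X_{t+}$, the argument just given shows that $X_t$ is their common value.

For (ii), Lemma~\ref{triangle} gives
\[
\dF(X_s,\mathbf 0)=\dP(X_s,\mathbf 0)\le\dP(X_s,X_t)+\dF(X_t,\mathbf 0).
\]

For (iii), the points of $\bar X_t$ having a neighborhood of the required kind form an open set. By Proposition~\ref{regular}, its complement contains no compact set of positive mass, and so has mass zero.
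\end{proof}

As a consequence, a manifold which is far from $\mathbf 0$ must develop a region of bounded geometry, however rough its initial metric is:

\begin{cor}
Given $m,V_0,L,\delta>0$ and $0<t\le\delta^2/(8(m+1)V_0^2)$, there is $r>0$ such that the following holds. If a closed oriented Ricci flow on $[0,t]$ has volume at most $V_0$ and $\dF(M_0,\mathbf 0)\ge\delta$, then at some point of $(M,g_t)$ the curvature radius and the injectivity radius are both at least $r$.
\end{cor}

\begin{proof}
Otherwise apply Theorem~\ref{compactness} to counterexamples with $r=1/i$. By (ii) we have $X_t\ne\mathbf 0$, and Proposition~\ref{regular} gives a contradiction.
\end{proof}

\subsection{Convergence at the First Singular Time}

\begin{proof}[Proof of Theorem~\ref{singular-time}]
By Shi's estimates, $g_t$ converges locally smoothly on $\Omega$ to a metric $g_T$. We first claim that for each $\epsilon>0$ there is a compact smooth domain $E\subset\Omega$, possibly empty, such that
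\begin{equation}\label{tight}
\vol_{g_t}(M\setminus E)\le\epsilon\qquad\textrm{for all $t$ close to $T$.}
\end{equation}

Take $r^2=T/4$ and $t\ge T/2$. The entropies $\cN_{x,t}(r^2)$ are bounded below, and the diameters of $g_{t-r^2}$ are bounded above, independently of $t$. So by Theorem~\ref{bamler}(b), for any $\epsilon'>0$ there is $\sigma>0$ with
\[
\vol_{g_t}\{\rRm(\cdot,t)<\sigma\}\le\epsilon'\qquad\forall t\in[T/2,T).
\]
Fix such a time $t_1$ with $T-t_1<\sigma^2/4$. By the definition of $\rRm$, the closure of $\{\rRm(\cdot,t_1)\ge\sigma\}$ lies in $\Omega$. Choose $E$ to contain it. Since $R\ge-k$ for some $k\ge0$, we have $\vol_{g_t}(M\setminus E)\le e^{kT}\epsilon'$ for $t\ge t_1$. This proves (\ref{tight}).

It follows that $\vol(M,g_t)\to\vol(\Omega,g_T)$. If $\Omega$ is empty, then $M_t\Fto\mathbf 0$ and we are done.

For $x,y\in\Omega$ the scalar curvature is bounded at $x$ and $y$. So Corollary~\ref{distortion} gives
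\[
d_{g_s}(x,y)\le d_{g_t}(x,y)+C_{x,y}\sqrt{T-s}\qquad\textrm{for } s<t<T.
\]
Thus $\limsup d_{g_t}(x,y)\le\liminf d_{g_t}(x,y)$, and $d_T$ exists. It agrees locally with the distance of $g_T$, so it is a metric. By equicontinuity the convergence is uniform on compact subsets of $\Omega\times\Omega$. On the completion $\hat\Omega$ of $(\Omega,d_T)$, the current $\cur{\Omega}$ is integer rectifiable and has mass $\vol(\Omega,g_T)$.

Let $t_i\to T$, and let $d_i$ be the distance of $M_{t_i}$. Choose nonempty compact sets $E_i$ exhausting $\Omega$ slowly enough that $|d_i-d_T|\le\eta_i$ on $E_i\times E_i$, with $0<\eta_i\to0$. The formula
\[
d(x,y)=\eta_i+\inf_{w\in E_i}\big(d_i(x,w)+d_T(w,y)\big),\qquad x\in M,\ y\in\hat\Omega,
\]
extends $d_i$ and $d_T$ to a metric on $M\sqcup\hat\Omega$. Glue all of these spaces along $\hat\Omega$ and embed the result in $\ell^\infty$. We obtain distance preserving maps $\varphi_i:M_{t_i}\to\ell^\infty$ with $\varphi_i(x)\to x$ for each $x\in\Omega$.

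On any fixed $E$ the maps $\varphi_i$ are uniformly Lipschitz for $g_T$, so $\varphi_{i\#}\cur{E}\to\cur{E}$ weakly. By (\ref{tight}), $\varphi_{i\#}\cur{M}\to\cur{\Omega}$ weakly. In particular $\partial\cur{\Omega}=0$, so $\cur{\Omega}$ is an integral current. By Theorem~\ref{wenger}(b) the convergence holds in the flat distance. Since the sequence $t_i$ was arbitrary, $M_t\Fto M_T$.
\end{proof}

\section{Appendix: Filling Through Singularities}

Here we prove Theorem~\ref{filling} for $W=\cM_{[s,b]}$. We have $N>0$ by the maximum principle and (S1), and the proof of (\ref{volume}) uses only (S3). It remains to solve the heat equation, to prove (\ref{eq-harnack}), and to compute the boundary. Below, constants may depend on the flow, on $u_s$ and on $\lambda$.

\begin{lem}
Let $u_s$ be a bounded smooth function on $\cM_s$ with $|\nabla u_s|\le1$. Then $u_s$ extends to a bounded smooth solution of $\Box u=0$ on $W$ which satisfies (\ref{eq-harnack}).
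\end{lem}

\begin{proof}
Fix $\Lambda$. Since $\{R\le\Lambda\}$ is compact, we can divide $[s,b]$ into finitely many intervals, over each of which this set lies inside the product of the interval with a compact smooth domain, away from its lateral boundary. Solve the Dirichlet problem on these products one after another, extending by zero at each step. The result is bounded by $\sup|u_s|$ and solves the heat equation on $\{R<\Lambda\}$. As $\Lambda\to\infty$, a subsequence converges locally smoothly to a bounded solution $u$ with initial value $u_s$.

The local Bernstein estimates on the neighborhoods in (S2) give
\[
|\nabla u|\le C\rho^{-1},\qquad|\nabla^2u|\le C\rho^{-1}\big(\rho^{-1}+\tau^{-1/2}\big).
\]
So the function in (\ref{Q}) satisfies $Q_\lambda\ge-C(R+k)$.

As in \cite{BK}, we use a power of the scalar curvature as a barrier. By (S2) we have $|\nabla R|^2\le C(R+k)^3$. So for small $\gamma>0$,
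\begin{align*}
\Box(R+k)^{1+\gamma}&\ge(1+\gamma)(R+k)^\gamma\Big(\frac23R^2-C\gamma(R+k)^2\Big)\\
&\ge-C'(R+k)^{1+\gamma}.
\end{align*}
Thus $h=e^{(C'+1)t}(R+k)^{1+\gamma}$ has $\Box h>0$. For $\epsilon>0$ the function $Q_\lambda+\epsilon h$ is proper and bounded below by (S1), so it attains its minimum. Since $\Box(Q_\lambda+\epsilon h)>0$, the minimum occurs at time $s$, where the function is nonnegative. Letting $\epsilon\to0$ gives $Q_\lambda\ge0$, and (\ref{eq-harnack}) follows as before.
\end{proof}

Bounded $1$-Lipschitz functions on $\cM_s$ are uniform limits of such functions $u_s$, so (\ref{isometric}) follows as in the closed case.

\begin{lem}
In the completion of $(W,\min\{d_G,L\})$ we have $\partial\cur{W}=\cur{\cM_b}-\cur{\cM_s}$.
\end{lem}

\begin{proof}
All three currents have finite mass. Let $\chi_\Lambda=\chi(R/\Lambda)$, where $\chi$ is a smooth cutoff equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. By (S1), $\chi_\Lambda$ has compact support. So by Stokes' Theorem it suffices to prove that
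\[
\int_s^b\!\!\int|d\chi_\Lambda|_G\,N\,dV\,dt\to0\qquad\textrm{as }\Lambda\to\infty.
\]
The integrand is supported in $\{\Lambda\le R\le2\Lambda\}$. There $N\ge\sqrt\Lambda$, and (S2) gives $|\nabla R|\le C\Lambda^{3/2}$ and $|\partial_tR|\le C\Lambda^2$. Hence $|d\chi_\Lambda|_G\le C\sqrt\Lambda$.

Where $\tau\ge1/\Lambda$, the integrand is at most $CR$. This part tends to zero because $R$ is integrable. Where $\tau\le1/\Lambda$, the integrand is at most $C\sqrt{\Lambda/\tau}$. This part is at most
\[
C\sup_{\tau\le1/\Lambda}\vol\big(\cM_{s+\tau}\cap\{R\ge\Lambda\}\big).
\]
It tends to zero because $V$ is continuous, and each compact subset of $\cM_s$ survives for a short time with bounded curvature.
\end{proof}

This completes the proof of Theorem~\ref{filling}. Finally, the last lemma gives $\partial\cur{\cM_s}=\partial\cur{\cM_b}$. These two currents have disjoint supports, because $N$ is bounded below by a positive constant, so that the two slices are a positive distance apart. Hence both vanish. By (\ref{isometric}), $M_s$ therefore determines an integral current space without boundary for every $s$.

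\end{document}
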